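\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Err}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{The Minimax Rate of Bandit Learning in Monotone Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast the actions played in a monotone game can approach equilibrium when each player observes only their own payoff. For noisy payoffs, we give an uncoupled no-regret policy whose play converges almost surely in every monotone game with Lipschitz gradients. With $d$-dimensional action sets, its Nash gap is $\tilde O((d^2/n)^{1/5})$ at all stages $n$ simultaneously. We prove a matching lower bound for $d^2\lesssim n\lesssim d^{13/4}$, valid even for centralized policies in two-player zero-sum games. For exact payoffs, the model of Bravo, Leslie and Mertikopoulos, the rate improves to $\tilde O(d/n)$, and their $O(n^{-1/3})$ bound for strongly monotone games improves to $\exp(-n/\mathrm{polylog}\,n)$ along almost every trajectory.
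\end{abstract}
\maketitle

\section{Introduction}

A player who sees nothing but their own payoff must learn by experimenting, and each experiment is an action that is really played. If play is to settle at an equilibrium, the experiments must shrink, and the smaller they are, the less they reveal. How fast the \emph{realized} actions can approach equilibrium is therefore a different question from how fast an equilibrium can be computed.

Bravo, Leslie and Mertikopoulos \cite{BLM} studied this question for concave games with Lipschitz gradients and exactly observed payoffs. Their mirror descent scheme converges almost surely if the game is \emph{strictly} monotone. If the game is \emph{strongly} monotone, the mean squared distance to equilibrium after $n$ stages is $O(n^{-1/3})$. Both hypotheses exclude games as simple as bilinear zero-sum ones. Here we ask for the best rate over the whole class of monotone games.

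\subsection*{Related work}
In strongly monotone games, the bound of \cite{BLM} was improved to $\tilde O(n^{-1/2})$ in \cite{DFR,BLZZ}. With noisy payoffs this is optimal already for one player \cite{Sha}. With exact payoffs, Huang and Hu \cite{HH} obtained $O(n^{-1+\epsilon})$.

For merely monotone games, Tatarenko and Kamgarpour \cite{TK} proved asymptotic convergence by means of Tikhonov regularization. Dong, Wang and Yu \cite{DWY} bound an expected Bregman divergence by $\tilde O(n^{-1/4})$, but the function generating this divergence must be less curved than the players' costs. For linear costs they obtain $\tilde O(n^{-1/6})$ in expectation. The closest result to ours is that of Maiti et al.\ \cite{Mai}, who extend a reduction from \cite{CLWZ}. They bound the Nash gap of all played actions by $\tilde O(\mathrm{poly}(d)\,n^{-1/4})$ with high probability, in \emph{bilinear} zero-sum games with \emph{exact} payoffs.

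Other feedback models are better understood. With exact gradients the rate is $O(1/n)$ \cite{CZ}. With noisy gradients, Kim and Alacaoglu \cite{KA} obtain $O(n^{-1/4})$ at every stage, and faster rates are known for a designated output point \cite{CL}. In matrix games with sampled actions, Fiegel et al.\ \cite{F1,F2} identified the conflict between exploration and last-iterate convergence and obtained the rate $\tilde\Theta(n^{-1/4})$. There the iterate is a mixed strategy, so the sampled actions need not be near equilibrium.

\subsection*{Our contributions}
We remove strict monotonicity from the almost sure convergence theorem of \cite{BLM}, allow noisy payoffs, and supply a pathwise rate: the Nash gap is $\tilde O((d^2/n)^{1/5})$ (Theorem~\ref{thm:noisy}). We then show that this rate is minimax optimal up to logarithms (Theorem~\ref{thm:lower}). As is usual in oracle complexity, the lower bound concerns dimensions that are polynomially large in the inverse accuracy.

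With exact payoffs we obtain $\tilde O(d/n)$ in all monotone games, compared with $n^{-1/4}$ for bilinear games in \cite{Mai}. In strongly monotone games we obtain nearly geometric convergence, where the bounds above are polynomial (Theorem~\ref{thm:exact}). Our policy is different from that of \cite{BLM}. Like theirs, it uses a common clock and no communication.

\section{Problem setup and preliminaries}

\subsection{Concave games}
Each player $i=1,\dots,N$ chooses an action in a convex body $\X_i\subset\R^{d_i}$, where $d_i\le d$. After a translation, $\X_i$ contains the Euclidean ball of radius $r_i\ge r$ about $0$ and lies in the ball of radius $R$. Write $\X=\prod_i\X_i$. The payoff $u_i\colon\X\to[-M,M]$ is measurable and concave in $x_i$. As in \cite{BLM}, the field $v=(\nabla_iu_i)_i$ is $L$-Lipschitz. No smoothness of $u_i$ in $x_{-i}$ is assumed.

At stage $n$ the players choose a profile $\hat X_n$, and player $i$ observes only
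\[
\hat u_{i,n}=u_i(\hat X_n)+\zeta_{i,n}.
\]
Conditionally on the past and on $\hat X_n$, the noise $\zeta_{i,n}$ has mean zero and $L^p$ norm at most $\sigma\sqrt p$ for all $p\ge2$. Payoffs are \emph{exact} if $\sigma=0$.

\subsection{Nash equilibrium and monotone games}
The game is \emph{monotone} if there are weights $\lambda_i>0$ and some $\beta\ge0$ such that
\[
\sum_i\lambda_i\ip{v_i(x')-v_i(x)}{x_i'-x_i}\le-\tfrac\beta2\|x'-x\|^2\qquad\text{for all }x,x'\in\X.
\]
It is \emph{strongly monotone} if one can take $\beta>0$. The Nash equilibria of a monotone game form a nonempty compact convex set. Let $x^*$ be the equilibrium that minimizes $\sum_i\lambda_i\|x_i\|^2$. We measure progress by the \emph{Nash gap}
\[
\Gap(x)=\sum_i\Big[\max_{x_i'\in\X_i}u_i(x_i';x_{-i})-u_i(x)\Big].
\]

The letters $C,c$ denote positive constants that depend only on $N,L,M,\sigma,r,R,\lambda$, and on $\beta$ when strong monotonicity is assumed. They do not otherwise depend on the dimension. Concavity gives $\|v_i(0;x_{-i})\|\le2M/r$, so $\|v\|\le C$ on $\X$.

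\section{Regularized optimistic learning}

Time is divided into epochs $k=1,2,\dots$. Epoch $k$ consists of $m=m_k$ blocks of $B=B_k$ stages each. It also has a step size $\gamma$, a regularization weight $\varepsilon$ and a query radius $\delta$. We omit the index $k$ when it is clear.

During block $j=0,\dots,m-1$, player $i$ holds a pivot $y_{i,j}\in\X_i$. At each stage of the block, the player independently draws a point $Z_i$ of the unit ball and plays the feasible action
\begin{equation}\label{eq:play}
\hat X_i=(1-\delta)y_{i,j}+\delta r_iZ_i .
\end{equation}
At the end of the block, the player forms a gradient estimate $\hat v_{i,j}$ and sets
\begin{equation}\label{eq:update}
g_{i,j}=\gamma(\varepsilon y_{i,j}-\hat v_{i,j}),\qquad
y_{i,j+1}=\Pi_{\X_i}(y_{i,j}-2g_{i,j}+g_{i,j-1}).
\end{equation}
Here $\Pi$ is Euclidean projection and $g_{i,-1}=g_{i,0}$. The first epoch starts at $0$, and each later epoch starts at the last pivot $y_{i,m}$ of its predecessor. Recursion \eqref{eq:update} is the optimistic gradient method \cite{Pop}, in the form of \cite{MT}, with a Tikhonov term as in \cite{TK}.

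We use three schedules. Each has an integer parameter $p=p_k\ge2$ and step size $\gamma=p^{-2}$. Put $\tilde d=\lceil d\log(ed)\rceil$.
\begin{center}
\begin{tabular}{llccccc}
\toprule
 & payoffs & $p$ & $\varepsilon$ & $m$ & $\delta$ & $B$\\
\midrule
I & noisy & $k+1$ & $2^{-k}$ & $p^32^k$ & $2^{-k}p^{-1}$ & $d^216^kp^{15}$\\
II & exact & $k+1$ & $2^{-k}$ & $p^32^k$ & $2^{-k}p^{-3}(dm)^{-1/2}$ & $\tilde dp^3$\\
III & exact & $\lceil\log(k+2)\rceil$ & $0$ & $p^3$ & $2^{-k}p^{-3}(dm)^{-1/2}$ & $\tilde dp^3$\\
\bottomrule
\end{tabular}
\end{center}
The players need not know $N,L,M,\sigma,\lambda$ or $\beta$. If they have no common bound on the dimension, they may use $d=1$ in the table. The upper bounds below then hold with dimension-dependent constants.

\section{Noisy vs.\ exact payoffs}

\subsection{Noisy payoffs}
The spherical estimator used in \cite{FKM,BLM} smooths a player's own action over a ball and the other actions over spheres. Different players thus see differently smoothed games. We need the smoothed field to be exactly monotone, so we use a score-function estimator.

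In Schedule I, $Z_i$ has density proportional to $(1-\|z\|^2)^{d_i+p}$ on the unit ball, and $\hat v_{i,j}$ is the average over block $j$ of
\begin{equation}\label{eq:score}
V_i=\frac{2(d_i+p)}{\delta r_i}\,\hat u_i\,\frac{Z_i}{1-\|Z_i\|^2}.
\end{equation}
Its mean is the $i$-th component of $v^\delta(y_j)$, where
\[
v^\delta(y)=\E\,v\big((1-\delta)y+\delta(r_lZ_l)_l\big).
\]
The field $v^\delta$ is an average of rescaled translates of $v$. Hence it is $L$-Lipschitz and monotone with the same weights, and $\|v^\delta-v\|_\infty\le C\delta$.

\subsection{Exact payoffs}
With exact payoffs, the only obstacle to taking finite differences is that other players may be experimenting at the same time. Rare experiments and a majority vote remove it.

In Schedules II and III, $Z_i=0$ with probability $1-1/p$, and otherwise $Z_i$ is a uniformly chosen coordinate vector. Let $\mu_l$ be the median payoff over the stages of the block at which $Z_i$ was the $l$-th coordinate vector. Let $\mu_0$ be the median over those with $Z_i=0$. An empty median is $0$. The estimate is
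\[
\hat v_{i,j}=\big((\mu_l-\mu_0)/(\delta r_i)\big)_{l\le d_i}.
\]

\section{Convergence analysis and results}

Our first result covers every monotone game, with or without noise.

\begin{theorem}\label{thm:noisy}
Suppose that the players of a monotone game follow Schedule I. Then $\hat X_n\to x^*$ with probability $1$, and
\[
\Gap(\hat X_n)\le\Xi\,\Big(\frac{d^2}n\Big)^{1/5}\log^4\Big(2+\frac n{d^2}\Big)\qquad\text{for all }n\ge1.
\]
Here $\Xi$ is a random variable with $\E\,\Xi^q\le C_q$ for every $q\geq1$. Moreover, a player who follows Schedule I against arbitrary adaptive opponents has regret $O(n/\log^2n)$ with probability $1$.
\end{theorem}

The exponent has a heuristic explanation. To keep the gap below $\epsilon$, players can only experiment at radius $\epsilon$. Estimating a gradient to accuracy $\epsilon$ then takes $d^2/\epsilon^4$ stages, and about $1/\epsilon$ gradient steps are needed.

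The difficulty is that $1/\epsilon$ random errors of size $\epsilon$ displace the pivot by $\sqrt\epsilon$. An analysis that bounds the gap by this displacement needs longer blocks and yields $n^{-1/6}$. Lemma~\ref{lem:epoch} shows that the gap pays only a logarithmic factor for the accumulated errors.

The next theorem shows that the two costs must indeed be multiplied. Let $\mathcal Z_d$ be the class of convex-concave zero-sum games on two unit balls of $\R^d$ with $M=3$ and $L=5$. A \emph{centralized policy} chooses both actions as a function, possibly randomized, of all past observations.

\begin{theorem}\label{thm:lower}
There are universal constants $C,c>0$ with the following property. Let $Cd^2\le n\le cd^{13/4}$, and let the zero-sum payoff be observed with standard Gaussian noise. For every centralized policy there is a game in $\mathcal Z_d$ in which, with probability at least $1-\exp(-c(n/d^2)^{1/5})$,
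\[
\Big(\frac1n\sum_{t\le n}\Gap(\hat X_t)^4\Big)^{1/4}\ge c\,\Big(\frac{d^2}n\Big)^{1/5}.
\]
\end{theorem}

Since $\sum_{t\le n}t^{-4/5}\le5n^{1/5}$, Theorem~\ref{thm:noisy} bounds the same average by $C\,\Xi\,(d^2/n)^{1/5}\log^4(2+n/d^2)$. The two theorems therefore match up to this logarithmic factor. In particular, let $\varphi$ be bounded with $\varphi(s)=o(s^{-1/5})$ as $s\to\infty$. Then no family of policies can guarantee, for all $d$ and all games in $\mathcal Z_d$, that $\Gap(\hat X_t)\le\varphi(t/d^2)$ for all $t$ with probability $1/2$.

We now return to the feedback model of \cite{BLM}.

\begin{theorem}\label{thm:exact}
Suppose that payoffs are exact, and put $s=n/\tilde d$.
\begin{enumerate}
\item[a)] In a monotone game, Schedule II gives $\hat X_n\to x^*$ almost surely and
\[
\Gap(\hat X_n)\le\Xi\,s^{-1}\log^6(2+s)\qquad\text{for all }n\ge1,
\]
with $\E\,\Xi^q\le C_q$ for every $q\geq1$.
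\item[b)] In a strongly monotone game, Schedule III gives
\[
\|\hat X_n-x^*\|\le\Xi\exp\big(-cs/\log^6(2+s)\big)\qquad\text{for all }n\ge1,
\]
with $\Xi<\infty$ almost surely. Moreover, $\E\|\hat X_n-x^*\|^2=O(n^{-a})$ for every $a>0$.
\item[c)] If the players can agree on an order in which to experiment, a deterministic policy achieves (a) with constant $\Xi$. Conversely, let $Cd\le n\le cd^{5/4}$. For every deterministic centralized policy, some game in $\mathcal Z_d$ has $\Gap(\hat X_t)\ge cd/n$ for all $t\le n$.
\end{enumerate}
\end{theorem}

Part (a) recovers, up to logarithms and the dimension, the rate obtained with exact gradients in \cite{CZ}. Part (b) shows that the $n^{-1/2}$ barrier of \cite{Sha} is caused by noise and disappears when payoffs are exact.

\section{Concluding remarks}

For noisy payoffs, the minimax pathwise rate in monotone games is $(d^2/n)^{1/5}$ up to logarithms, in the range of Theorem~\ref{thm:lower}. We do not determine the best exponent when $d$ is fixed and $n\to\infty$. A faster rate with a worse dependence on $d$ remains possible there, as does a faster rate for moments of the gap of order below four. Our lower bound for exact payoffs covers only deterministic policies. Finally, the regret bound for Schedule I is barely sublinear, and we claim none for Schedules II and III. It would be interesting to combine the rates above with polynomially small average regret.

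\appendix

\section{Properties of perturbed optimistic steps}\label{app:epoch}

In Appendices \ref{app:epoch} and \ref{app:upper}, the product space carries the inner product $\sum_i\lambda_i\ip{x_i}{x_i'}$, which makes $-v$ monotone. This changes neither the projection onto $\X$ nor the normal cones $\NC(y)$ of $\X$. It changes norms by constant factors.

Let $G$ be $\ell$-Lipschitz and $\alpha$-strongly monotone on $\X$, with $\alpha\ge0$. Then $A=G+\NC$ is maximal monotone. Its resolvent $J=(I+A)^{-1}$ has the following standard properties \cite[Ch.~23]{BC}: $J$ is $(1+\alpha)^{-1}$-Lipschitz, $I-J$ is nonexpansive, and $\|x-Jx\|\le\dist(0,A(x))$.

Consider one epoch,
\[
y_{j+1}=\Pi_\X(y_j-2g_j+g_{j-1}),\qquad g_j=G(y_j)+\xi_j\qquad(0\le j<m),
\]
with $g_{-1}=g_0$. For $1\le j\le m$ define
\[
x_j=y_{j-1}-g_{j-1}+g_{j-2},\qquad b_j=g_{j-1}-G(y_j),\qquad w_j=x_j-y_j-b_j.
\]
Then $x_1=y_0$ and $y_j=\Pi_\X(x_j-g_{j-1})$. It follows that
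\begin{equation}\label{eq:hpe}
w_j\in A(y_j),\qquad x_{j+1}=y_j+b_j-\xi_j=x_j-w_j-\xi_j\quad(j<m).
\end{equation}
So the method is an inexact proximal point iteration, in the spirit of \cite{SS}. We compare it with the exact iteration started at time $s$. For $1\le s\le j\le m$ put
\[
\Delta_j^s=x_j-w_j-J^{j+1-s}x_s,\qquad D_j^s=\max_{s\le l\le j}\|\Delta_l^s\|.
\]
Both are determined by $y_0,\xi_0,\dots,\xi_{j-1}$. Call the errors \emph{$\nu$-good} if $\|\xi_j\|\le\nu$ for all $j$ and, with the convention $0/0=0$,
\begin{equation}\label{eq:good}
\Big|\sum_{j=s}^t\frac{\ip{\xi_j}{\Delta_j^s}}{D_j^s}\Big|\le\nu\sqrt{t-s+1}\qquad\text{for all }1\le s\le t<m.
\end{equation}
The normalization by a running maximum is borrowed from \cite{IHC}. A comparison with one noiseless trajectory is used in \cite{KA}. Below we restart the comparison on shorter and shorter final segments, which recalls the suffix argument of \cite{SZ}.

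\begin{lemma}\label{lem:epoch}
Let $\Lambda=1+\lfloor\log_2m\rfloor$ and $\rho=\dist(0,A(y_0))$. Suppose that $28\ell\Lambda\le1$ and that the errors are $\nu$-good. Then, for $1\le t\le m$ and every zero $z$ of $A$,
\begin{align}
\dist(0,A(y_t))&\le\big[(1+\alpha)^{-(t-1)/2}+28\ell\Lambda\big]\rho+42\Lambda\nu,\label{eq:res}\\
\|y_t-z\|&\le\|y_0-z\|+4\sqrt m\,(4\ell\rho+6\nu).\label{eq:dist}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: prediction errors.} Let $W=\max_j\|w_j\|$ and $b=\max_j\|b_j\|$. We have $\|b_j\|\le\ell\|y_j-y_{j-1}\|+\nu$ and
\[
y_j-y_{j-1}=(x_j-y_{j-1})-w_j-b_j.
\]
By \eqref{eq:hpe} and $x_1=y_0$, we have $\|x_j-y_{j-1}\|\le b+\nu$. Hence $b\le\ell(2b+W+\nu)+\nu$. Since $\ell\le1/4$,
\[
b\le\Err:=2\ell W+3\nu .
\]

\emph{Step 2: comparison on a segment.} Fix $s\le t$, put $h=t-s+1$, and drop the superscript $s$. Let $\bar x_j=J^{j-s}x_s$ and $\bar w_j=\bar x_j-\bar x_{j+1}\in A(\bar x_{j+1})$. Put $q_j=w_j-\bar w_j$. Then
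\[
x_j-\bar x_j=\Delta_j+q_j,\qquad x_{j+1}-\bar x_{j+1}=\Delta_j-\xi_j,\qquad y_j-\bar x_{j+1}=\Delta_j-b_j.
\]
Monotonicity of $A$ gives $\ip{q_j}{\Delta_j}\ge\ip{q_j}{b_j}\ge-\frac14\|q_j\|^2-\Err^2$. Therefore
\begin{align*}
\|\Delta_j\|^2+\tfrac12\|q_j\|^2&\le\|x_j-\bar x_j\|^2+2\Err^2,\\
\|x_{j+1}-\bar x_{j+1}\|^2&\le\|\Delta_j\|^2-2\ip{\xi_j}{\Delta_j}+\nu^2.
\end{align*}
Since $D_j$ is nondecreasing, summation by parts and \eqref{eq:good} give $|\sum_{j=s}^{t-1}\ip{\xi_j}{\Delta_j}|\le2\nu\sqrt h\,D_t$. Summing the two inequalities and using $x_s=\bar x_s$, we get
\[
\|\Delta_t\|^2+\tfrac12\sum_{j=s}^t\|q_j\|^2\le3h\Err^2+2\Err\sqrt h\,D_t .
\]
The right side is nondecreasing in $t$, so it also bounds $D_t^2$. It follows that
\begin{equation}\label{eq:compare}
D_t\le3\Err\sqrt h,\qquad\sum_{j=s}^t\|q_j\|^2\le18h\Err^2 .
\end{equation}
At least $h/2$ indices lie in $[(s+t)/2,t]$. One of them, say $s'$, has $\|q_{s'}\|\le6\Err$. Since $\|\bar w_{j+1}\|\le\|\bar w_j\|/(1+\alpha)$,
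\begin{equation}\label{eq:half}
\|w_{s'}\|\le(1+\alpha)^{-(t-s)/2}\|x_s-Jx_s\|+6\Err .
\end{equation}

\emph{Step 3: halving.} For $s=1$ we have $\|x_s-Jx_s\|\le\rho$. For any $s$ we have $(I-J)(y_s+w_s)=w_s$, so $\|x_s-Jx_s\|\le\|w_s\|+\Err$. Apply \eqref{eq:half} with $s=1$, then with $s'$ in place of $s$, and so on. Each application at least halves $t-s$, so we reach $t$ within $\Lambda$ applications. Thus
\begin{equation}\label{eq:boot}
\|w_t\|\le(1+\alpha)^{-(t-1)/2}\rho+7\Lambda\Err .
\end{equation}
Maximizing over $t$ and using $14\ell\Lambda\le1/2$ gives $W\le2\rho+42\Lambda\nu$. Hence $\Err\le4\ell\rho+6\nu$, and \eqref{eq:boot} yields \eqref{eq:res}.

Finally, take $s=1$. Then $\|\bar x_{t+1}-z\|\le\|y_0-z\|$, and $\|y_t-\bar x_{t+1}\|\le D_t+\Err\le4\Err\sqrt m$ by \eqref{eq:compare}. This proves \eqref{eq:dist}.
\end{proof}

\section{Convergence analysis and rates}\label{app:upper}

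Let $v^k=v^{\delta_k}$ in Schedule I, and $v^k=v$ in Schedules II and III. In epoch $k$ we apply Lemma~\ref{lem:epoch} with
\[
G(y)=\gamma(\varepsilon y-v^k(y)),\qquad\xi_j=\gamma(v^k(y_j)-\hat v_j),\qquad\nu=\gamma2^{-k}p^{-2}.
\]
Call the epoch \emph{good} if its errors are $\nu$-good.

\begin{lemma}\label{lem:good}
For $k\ge C$, epoch $k$ fails to be good with probability at most $(C/p)^p$ in Schedule I, and at most $e^{-cp^2}$ in Schedules II and III.
\end{lemma}

\begin{proof}
\emph{Schedule I.} The vector $2(d_i+p)z/(1-\|z\|^2)$ is minus the gradient of the log-density of $Z_i$. This density vanishes on the unit sphere. Integrating by parts in $Z_i$, with the other players' draws fixed, shows that $V_i$ has conditional mean $v_i^\delta(y_j)$.

The variable $1-\|Z_i\|^2$ has law $\mathrm{Beta}(d_i+p+1,d_i/2)$, so
\[
\E(1-\|Z_i\|^2)^{-p}=\prod_{l=1}^p\Big(1+\frac{d_i/2}{d_i+p+1-l}\Big)\le(3/2)^p .
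\]
Hence $\|V_i\|_{L^p}\le3(d+p)(M+\sigma\sqrt p)/(\delta r)\le Cdp^{3/2}/\delta$.

For Hilbert-valued martingale differences $U_l$ and $p\ge2$, Burkholder's inequality \cite{Bur} and Minkowski's inequality give
\[
\Big\|\sum_lU_l\Big\|_{L^p}\le(p-1)\Big(\sum_l\|U_l\|_{L^p}^2\Big)^{1/2}.
\]
Applying this within a block, we obtain
\begin{equation}\label{eq:block}
\|\xi_j\|_{L^p}\le\frac{C\gamma\,d\,p^{5/2}}{\delta\sqrt B}=\frac{C\nu}{p^2}.
\end{equation}
The summands in \eqref{eq:good} are martingale differences bounded by $\|\xi_j\|$. So their sum has $L^p$ norm at most $C\nu\sqrt{t-s+1}/p$. By Markov's inequality, each of the at most $2m^2$ conditions for a good epoch fails with probability at most $(C/p)^p$. Since $2m^2\le C^p$, the claim follows.

\emph{Schedules II and III.} Let $p\ge8N$. Fix a block, a player $i$ and a possible value $z$ of $Z_i$. Put $\mu=B\,\Prob(Z_i=z)$, so that $\mu\ge p^2\log(ed)$. At each stage, all the other players draw $0$ with probability at least $7/8$. By Chernoff's bound, the following hold except with probability $2e^{-c\mu}$:
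\begin{itemize}
\item more than $\mu/2$ stages have $Z_i=z$ and $Z_{-i}=0$;
\item fewer than $\mu/2$ stages have $Z_i=z$ and $Z_{-i}\ne0$.
\end{itemize}
The median is then exactly the payoff corresponding to $Z_i=z$ and $Z_{-i}=0$. There are at most $N(d+1)m$ medians in the epoch, and $\log m\le Cp$. So for $p\ge C$, all of them are exact with probability at least $1-e^{-cp^2}$.

On this event, the mean value theorem gives $\|\xi_j\|\le C\gamma\sqrt d\,\delta$. This is at most $\nu/\sqrt m$ for $p\ge C$, which implies \eqref{eq:good}.
\end{proof}

Let $k_0$ be a sufficiently large constant. Let $K$ be the least $k\ge k_0$ such that all epochs from $k$ onward are good. By Lemma~\ref{lem:good}, $\E\,2^{qK}\le C_q$ for all $q$ in Schedules I and II. In Schedule III, $\Prob(K>k)=O(k^{-a})$ for all $a$. Define $\res(y)=\dist(v(y),\NC(y))$, and note that $\res\le C$.

\begin{proposition}\label{prop:master}
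Assume that the game is monotone, and strongly monotone in Schedule III. Then every pivot $y$ of epoch $k$ satisfies $\res(y)\le C2^{K-k}$. In Schedules I and II, the pivots converge to $x^*$ almost surely.
\end{proposition}

\begin{proof}
Put $F_k=\varepsilon_kI-v^k+\NC$, so that $A=\gamma F_k$, and let $\res_k(y)=\dist(0,F_k(y))$. Then $|\res_k-\res|\le C2^{-k}$.

In all three schedules, $\ell\le C\gamma$, $\Lambda\le Cp$ and $\alpha m\ge cp$. For $k\ge K$, inequality \eqref{eq:res} therefore gives
\begin{equation}\label{eq:rec}
\res_k(y_j)\le2\res_k(y_0)+C2^{-k},\qquad
\res_k(y_m)\le\frac Cp\big(\res_k(y_0)+2^{-k}\big).
\end{equation}
Let $\rho_k$ be the value of $\res$ at the first pivot of epoch $k$. If $k_0$ is large enough, then $\rho_{k+1}\le\rho_k/4+C2^{-k}$ for $k\ge K$. Since $\rho_K\le C$, we get $\rho_k\le C2^{K-k}$. The first inequality in \eqref{eq:rec} extends this to all pivots of the epoch. For $k<K$ the claim is trivial.

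Now consider Schedules I and II, and let $z_k$ be the zero of $F_k$. As $\varepsilon\downarrow0$, the zero of $\varepsilon I-v+\NC$ converges to the least-norm zero $x^*$ of $-v+\NC$ \cite[Ch.~23]{BC}. For $\varepsilon=\varepsilon_k$, that zero is within $\|v^k-v\|_\infty/\varepsilon_k\le C/p$ of $z_k$. Hence $z_k\to x^*$.

By strong monotonicity of $F_k$ and \eqref{eq:rec},
\[
\|y_m-z_k\|\le\res_k(y_m)/\varepsilon_k\le C2^K/p\to0.
\]
So the first pivots of the epochs converge to $x^*$. The last term of \eqref{eq:dist} is at most $C\sqrt m\,2^{K-k}$, which tends to $0$. Hence all pivots converge to $x^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noisy} and of the upper bounds in Theorem~\ref{thm:exact}]
By concavity,
\[
\Gap(x)\le\sum_i\max_{x_i'\in\X_i}\ip{v_i(x)}{x_i'-x_i}.
\]
The right side is a $C$-Lipschitz function of $x$ and is at most $C\res(x)$. In a strongly monotone game we also have $\|x-x^*\|\le C\res(x)$. Each played profile is within $C\delta_k\le C2^{-k}$ of its pivot. So Proposition~\ref{prop:master} gives the almost sure convergence in Schedules I and II. It also shows that, at every stage $n$ of epoch $k$,
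\[
\Gap(\hat X_n)\le C2^{K-k},\qquad\text{and in Schedule III}\quad\|\hat X_n-x^*\|\le C2^{K-k}.
\]
Take $\Xi=C2^K$. Summing the epoch lengths $mB$ relates $k$ to $n$:
\begin{itemize}
\item In Schedule I, $n/d^2\le C32^kk^{18}$ and $k\le C\log(2+n/d^2)$.
\item In Schedule II, $s\le C2^kk^6$ and $k\le C\log(2+s)$.
\item In Schedule III, $s\le Ck\log^6(k+2)$ and $k\le1+s$.
\end{itemize}
The stated pathwise rates follow. In Schedule III we also get $\E\|\hat X_n-x^*\|^2\le C2^{-k}+C\,\Prob(K>k/2)$, which is $O(n^{-a})$ for all $a$.

If the players take turns, all finite differences are obtained exactly in $Nd+1$ stages per block. Every epoch $k\ge k_0$ is then good, which proves the first claim of Theorem~\ref{thm:exact}(c).

It remains to bound the regret $\max_{z\in\X_i}\sum_{t\le n}[u_i(z;\hat X_{-i,t})-u_i(\hat X_t)]$. The opponents choose each action from the past history, without seeing the current draw $Z_i$. Drop the index $i$, and let $\bar v_j$ be the average of $v_i(y_j;\hat X_{-i,t})$ over the stages $t$ of block $j$.

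The argument for \eqref{eq:block} still applies. By the Borel--Cantelli lemma, almost surely $\|g_j+\gamma\bar v_j\|\le C\gamma2^{-k}$ in all blocks of all late epochs. In those epochs, $\|g_j\|$ and $\|y_{j+1}-y_j\|$ are at most $C\gamma$. Nonexpansiveness of the projection gives, for every $z\in\X_i$,
\[
2\ip{2g_j-g_{j-1}}{y_j-z}\le\|y_j-z\|^2-\|y_{j+1}-z\|^2+C\gamma^2 .
\]
Sum this inequality, and sum the terms $\ip{g_j-g_{j-1}}{y_j-z}$ by parts. We obtain $\sum_{j<t}\ip{g_j}{y_j-z}\le C(1+m\gamma^2)$ for all $t\le m$. By concavity, the regret over any initial part of epoch $k$ is thus at most
\[
CB\,(\gamma^{-1}+m\gamma+m2^{-k}+1)\le CmB/p^2 .
\]
The ratio of consecutive epoch lengths lies between $32$ and a constant. Summing over epochs therefore gives $O(n/\log^2n)$.
\end{proof}

\section{Lower bounds}

We start from a chain of the classical kind \cite{NY,OX}. Following \cite{WS}, we rotate it at random and insert dead zones. The two further ingredients are a dead zone that preserves convex-concavity, and an argument that charges the information about each link to the fourth power of the gap.

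All constants in this appendix are universal. We assume $m\ge m_0$ and $d\ge C_0m^4$, where $m_0$ and $C_0$ are large, and we set
\[
\theta=m^{-3/2}/100,\qquad\tau=1/(2\sqrt m).
\]

\subsection{The hard games}
Let $\eta$ be the odd function with $\eta'(a)=\min\{1,(2-|a|/\theta)_+\}$. Let $\phi$ be the even $C^1$ function with $\phi(0)=0$ and $\phi''(a)=\frac32\mathbf 1\{\theta<|a|<2\theta\}$. Define
\[
g(a,b)=-ab+\eta(a)\eta(b)+\phi(a)-\phi(b).
\]
We have $|\eta|,|\phi'|\le3\theta/2$ and $|\eta''(a)\eta(b)|\le\phi''(a)$. Consequently:
\begin{itemize}
\item $g$ is convex in $a$ and concave in $b$, and $\nabla g$ is $4$-Lipschitz;
\item $g$ vanishes on $[-\theta,\theta]^2$;
\item $|g(a,b)+ab|\le3\theta(|a|+|b|)$.
\end{itemize}

Let $e_1,\dots,e_m$ be orthonormal in $\R^d$, and let $P$ project onto their orthogonal complement. For a profile $z=(x,y)$ write
\[
a_k=\ip{e_k}x,\qquad b_k=\ip{e_k}y,\qquad c_k=(a_k^2+b_k^2)^{1/2},\qquad z^\perp=(Px,Py).
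\]
The first player minimizes, and the second maximizes,
\begin{equation}\label{eq:hard}
f(x,y)=\ip xy-\tau b_1+\sum_{k<m}g(a_k,b_{k+1}).
\end{equation}
The terms of the sum involve disjoint pairs of coordinates, so this game belongs to $\mathcal Z_d$.

Let $\chi_k=(c_k-\theta)_+$ and $\chi_{m+1}=0$. We will use the following proxy $\Gamma(z)\ge0$ for the gap:
\begin{align}
\Gamma^2&=\|z^\perp\|^2+\sum_{k\le m}\min(c_k,\theta)^2+\sum_{k\le m}(\chi_k-\chi_{k+1})^2\notag\\
&=\|z\|^2-\sum_{k\le m}(c_k^2-\theta^2)_++\sum_{k\le m}(\chi_k-\chi_{k+1})^2.\label{eq:Gamma}
\end{align}
Note that $\Gamma^2\le10$.

\begin{lemma}\label{lem:gap}
If $c_m\le\theta$, then $\Gap(z)\ge1/(3m)$ and $\Gamma(z)\le3\Gap(z)$.
\end{lemma}

\begin{proof}
Let $Q=I-\sum_{k<m}e_{k+1}e_k^\top$ and $f_0=\ip y{Qx-\tau e_1}$. Then $|f-f_0|\le6\theta\sqrt m=0.06/m$. The vector $\tau\sum_ke_k$ has norm $1/2$, and $Q$ maps it to $\tau e_1$. So the gap of $f_0$ satisfies
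\[
\Gap_0(z)=\|Qx-\tau e_1\|+\|Q^\top y\|+\tau b_1\ge\|Qx-\tau e_1\|+\tfrac12\|Q^\top y\|.
\]
The coordinates of $Qx-\tau e_1$ along the $e_k$ are $a_1-\tau,\,a_2-a_1,\dots,a_m-a_{m-1}$, and they sum to $a_m-\tau$. Hence $\Gap_0\ge(\tau-\theta)/\sqrt m\ge0.49/m$. It follows that
\[
\Gap\ge\Gap_0-0.12/m\ge\tfrac34\Gap_0\ge1/(3m).
\]
Since $\chi_m=0$, we also have
\[
\Gamma^2\le\|Qx-\tau e_1\|^2+\|Q^\top y\|^2+m\theta^2\le5\Gap_0^2\le9\Gap^2.\qedhere
\]
\end{proof}

\subsection{Information about one link}
Put $\hat c_k=c_k\mathbf 1\{c_k>\theta\}$ and $\hat c_{m+1}=0$. Define
\[
h_k(z)=\frac{\hat c_k^2}{c_k^2+\|z^\perp\|^2}\in[0,1],
\]
with $h_k=0$ when $\hat c_k=0$. If $c_k>\theta$, then $h_k>\theta^2/2$.

When the other vectors of the frame are fixed, $e_k$ ranges over the unit sphere of a subspace of dimension $q=d-m+1$. Let $\nabla_k$ denote the gradient on this sphere. Its tangent space at $e_k$ is the range of $P$.

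\begin{lemma}\label{lem:grad}
For $2\le k\le m$, every $z$ and almost every $e_k$,
\[
\|\nabla_kf\|^2+\|\nabla_k(\Gamma^2)\|^2\le C\,\Gamma^4\sum_{j\ge k-1}h_j .
\]
\end{lemma}

\begin{proof}
Only $a_k$ and $b_k$ depend on $e_k$. Their gradients are $Px$ and $Py$, which have norm at most $\Gamma$. By the properties of $g$ and by \eqref{eq:Gamma},
\[
\|\nabla_kf\|+\|\nabla_k(\Gamma^2)\|\le C\,\Gamma\,(\hat c_{k-1}+\hat c_k+\hat c_{k+1}).
\]
So it suffices to prove that $\hat c_k^2\le8\Gamma^2\sum_{j\ge k}h_j$ for every $k\le m$.

We may assume $c_k>\theta$, which implies $\Gamma\ge\theta$. If $c_k\le\Gamma$, then $h_k\ge c_k^2/(2\Gamma^2)$ and we are done. Otherwise, let $l$ be maximal such that $c_k,\dots,c_l>\Gamma$. Then $h_k,\dots,h_l\ge1/2$ and $\chi_{l+1}\le\Gamma-\theta$. By Cauchy--Schwarz,
\[
c_k=\theta+\chi_k\le\Gamma+\sqrt{l-k+1}\,\Gamma.
\]
Hence $c_k^2\le4(l-k+1)\Gamma^2\le8\Gamma^2\sum_{j\ge k}h_j$.
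\end{proof}

We use two facts about the uniform probability measure on $\mathbb S^{q-1}$. The first is the cap bound $\Prob(\ip eu\ge a)\le e^{-qa^2/2}$, for unit vectors $u$ and $a\ge0$ \cite[Lemma~2.2]{Ball}. The second is the logarithmic Sobolev inequality \cite{MW}: for Lipschitz $\psi$,
\[
\Ent(\psi^2)\le\frac2{q-1}\int\|\nabla\psi\|^2,\qquad\text{where }\Ent(F)=\int F\log\frac F{\int F}.
\]

Fix $z$ and all vectors of the frame except $e_k$. Then $h_k$ is at most the larger of the squared inner products of $e_k$ with two fixed unit vectors. So $\Prob(h_k>a)\le4e^{-qa/2}$. Since $h_k$ is either $0$ or larger than $\theta^2/2$, integrating this tail gives
\begin{equation}\label{eq:mgf}
\int e^{qh_k(z)/4}\,de_k\le1+8e^{-q\theta^2/8}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}}
We show that, for $n=m^5d^2$, some frame satisfies
\begin{equation}\label{eq:goal}
\Prob\Big(\sum_{t\le n}\Gap(\hat X_t)^4\ge c\,m\,d^2\Big)\ge1-e^{-m/4}.
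\end{equation}
The theorem follows by taking $m=\lfloor(n/d^2)^{1/5}\rfloor$, since its range of $n$ ensures $m\ge m_0$ and $d\ge C_0m^4$. Draw the frame uniformly at random. It suffices to prove \eqref{eq:goal} on average over the frame. By conditioning on the policy's random seed, we may assume that the policy is deterministic. Write $z_t=\hat X_t$.

\emph{Step 1: a stopped experiment.} Let $\kappa=C_1/d^2$, where $C_1$ is chosen below. Since $d$ is large, $\kappa\le1/200$. After $z_t$ is chosen, toss an auxiliary coin that stops the experiment with probability
\[
\pi_t=\kappa\,\Gamma(z_t)^4\le1/2 .
\]
If the experiment is not stopped, the policy observes $f(z_t)+\zeta_t$ and continues. Let $T$ be the stopping stage, or $n$ if there is no stop by then.

Let $\omega$ be the record of coins and observations. It determines $T$ and $z_1,\dots,z_T$. Its density $\mathsf p(\omega\mid e)$ is a product of Gaussian and Bernoulli factors, and $\sqrt{\mathsf p}$ is Lipschitz in each $e_k$. Define
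\[
H_k=\E\max_{t\le T}h_k(z_t).
\]

\emph{Step 2: Fisher information.} Let $k\ge2$. The score $\nabla_k\log\mathsf p$ is a sum of martingale differences. An observation contributes conditional variance $\|\nabla_kf(z_t)\|^2$. A coin contributes
\[
\frac{\|\nabla_k\pi_t\|^2}{\pi_t(1-\pi_t)}\le8\kappa\,\|\nabla_k(\Gamma^2)(z_t)\|^2,
\]
or nothing if $z_t=0$, which is the only case in which $\pi_t=0$. By Lemma~\ref{lem:grad},
\begin{equation}\label{eq:fisher}
\E\|\nabla_k\log\mathsf p\|^2\le\frac C\kappa\sum_{j\ge k-1}\E\sum_{t\le T}\pi_th_j(z_t)\le\frac C\kappa\sum_{j\ge k-1}H_j .
\end{equation}
The last step holds because $\E\sum_{t\le T}\pi_th_j(z_t)$ equals the expectation of $h_j(z_T)$ on the event that the experiment is stopped.

\emph{Step 3: propagation along the chain.} Fix $\omega$ and all vectors except $e_k$. Let $\Psi=\frac q4\max_{t\le T}h_k(z_t)$. By \eqref{eq:mgf} and $d\ge C_0m^4$,
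\[
\int e^\Psi\,de_k\le1+8ne^{-q\theta^2/8}\le1+2^{-m}.
\]
The entropy inequality $\int\Psi\mathsf p\le\Ent(\mathsf p)+(\int\mathsf p)\log\int e^\Psi$ and the logarithmic Sobolev inequality give
\[
\int\Psi\,\mathsf p\,de_k\le\frac1{2(q-1)}\int\|\nabla_k\log\mathsf p\|^2\,\mathsf p\,de_k+2^{-m}\int\mathsf p\,de_k .
\]
Integrate over $\omega$ and the other vectors, and apply \eqref{eq:fisher}. Since $q-1\ge d/2$, a sufficiently large choice of $C_1$ gives
\[
H_k\le\frac C{\kappa d^2}\sum_{j\ge k-1}H_j+2^{-m}\le\frac18\sum_{j\ge k-1}H_j+2^{-m}\qquad(2\le k\le m).
\]
Let $S=\sum_k2^kH_k$. Using $H_1\le1$ and $\sum_{k\le j+1}2^k\le4\cdot2^j$, we get $S\le2+S/2+2$. Therefore
\begin{equation}\label{eq:Hm}
H_m\le8\cdot2^{-m}.
\end{equation}

\emph{Step 4: removing the coins.} Couple the stopped experiment with the original run, using independent uniform variables for the coins. Let $t_*$ be the first stage of the original run at which $c_m>\theta$. By \eqref{eq:Hm},
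\[
\Prob(t_*\le T)\le2H_m/\theta^2\le16\cdot2^{-m}/\theta^2 .
\]
Consider the event
\[
\mathcal A=\Big\{t_*\le n,\ \ \sum_{t<t_*}\Gap(z_t)^4\le\frac m{400\kappa}\Big\}.
\]
By Lemma~\ref{lem:gap}, $\pi_t\le81\kappa\Gap(z_t)^4$ for $t<t_*$. So, given the frame and a run in $\mathcal A$, the conditional probability that $t_*\le T$ is
\[
\prod_{t<t_*}(1-\pi_t)\ge\exp\Big(-2\sum_{t<t_*}\pi_t\Big)\ge e^{-0.405m}.
\]
It follows that $\Prob(\mathcal A)\le16\,\theta^{-2}2^{-m}e^{0.405m}\le e^{-m/4}$ for $m\ge m_0$.

Outside $\mathcal A$ there are two cases. If $t_*\le n$, the sum in \eqref{eq:goal} exceeds $md^2/(400C_1)$. If $t_*>n$, then by Lemma~\ref{lem:gap} it is at least $n/(3m)^4=md^2/81$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:exact}(c)}
Let $m=\lceil n/\lfloor d/8\rfloor\rceil$. The range of $n$ ensures $m\ge m_0$ and $d\ge C_0m^4$. Split play into $m$ rounds of $\lfloor d/8\rfloor$ stages each. We construct the frame adaptively.

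At the start of round $k$, the vectors $e_1,\dots,e_{k-1}$ have been chosen. Answer each query of the round by formula \eqref{eq:hard}, with $a_l=b_l=0$ substituted for all $l\ge k$.

At the end of the round, choose a unit vector $e_k$ orthogonal to $e_1,\dots,e_{k-1}$ and to both actions of every query of the round. Such vectors form the sphere of a subspace of dimension at least $d/2$. We also require $c_k\le\theta$ at all queries of earlier rounds. By the cap bound, a random vector of this sphere violates the requirement with probability at most $md\,e^{-d\theta^2/8}<1$. So a valid choice exists.

In the resulting game, every query of round $k$ has $c_k=0$, and $c_l\le\theta$ for all $l>k$. Since $g$ vanishes on $[-\theta,\theta]^2$, all the answers given were correct. Every query has $c_m\le\theta$, so Lemma~\ref{lem:gap} bounds its gap below by $1/(3m)\ge cd/n$. \qed

\end{document}
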